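\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{theorem}

\title{\sc On the optimal Dirichlet criterion for Hamiltonian relative equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\normalfont}
\newtheorem{example}[theorem]{Example}}

\newenvironment{proof}%
 {\par\addvspace\baselineskip\noindent{\sc Proof:}\quad}%
 {\hfill$\Box$\par\addvspace\baselineskip}
\newenvironment{proofof}[1]%
 {\par\addvspace\baselineskip\noindent{\sc Proof of #1:}\quad}%
 {\hfill$\Box$\par\addvspace\baselineskip}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\cC{\mathcal{C}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fm{\mathfrak{m}}
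\newcommand\fq{\mathfrak{q}}
\newcommand\fz{\mathfrak{z}}
\newcommand\Coad{\operatorname{\mathsf{Coad}}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\tr{\operatorname{tr}}
\renewcommand\d{\mathsf{d}}
\newcommand\e{\mathsf{e}}
\newcommand\ii{\mathsf{i}}
\newcommand\eps{\varepsilon}
\newcommand\half{\tfrac12}
\newcommand\JJ{\mathbf{J}}
\newcommand\SO{\mathsf{SO}}
\newcommand\SU{\mathsf{SU}}
\newcommand\SE{\mathsf{SE}}

\begin{document}
\maketitle

\begin{abstract}
We determine when the stability of a relative equilibrium follows from the 2-jet of the Hamiltonian. Montaldi and Rodr\'iguez-Olmos \cite{MRO11} proved that, if the momentum isotropy group is compact, it suffices that the augmented Hessian be definite on the symplectic slice for some choice of velocity. We show that the exact condition is definiteness on the cone of vectors of zero momentum in the slice. This weaker condition involves no choice and still implies stability, and whenever it fails there is a smooth invariant Hamiltonian with the same 2-jet for which the relative equilibrium is unstable. We also replace compactness by hypotheses on the momentum value which are necessary and sufficient for the criterion to be valid in general.
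\end{abstract}

\paragraph{Introduction}
Steady motions of a Hamiltonian system with symmetry group $G$, or relative equilibria, are usually shown to be stable by a version of Dirichlet's criterion. One subtracts from the Hamiltonian the component of the momentum along the velocity $\xi\in\fg$ of the motion, and checks that the Hessian of the result is definite on the symplectic slice. The attraction of this test is that it uses only two derivatives at a single point. When it fails, one would like to know whether a better test could succeed with the same information.

For locally free actions the criterion is due to Patrick \cite{Pa92}. At a point with continuous isotropy the velocity is not unique, and Lerman and Singer \cite{LS98} and Ortega and Ratiu \cite{OR99} proved the criterion for velocities singled out by an invariant splitting. Montaldi and Rodr\'iguez-Olmos \cite{MRO11} showed that any velocity may be used if the momentum isotropy group $K$ is compact. They later weakened compactness to the existence of a $K$-invariant inner product \cite[Theorem 3.6]{MRO15}, and Klajbor-Goderich \cite{KG18} gave another proof of that version. There are also topological criteria, due to Montaldi \cite{Mo97} and to Patrick, Roberts and Wulff \cite{PRW04}, and the latter paper derives Hessian tests for free actions of non-compact groups. All of these are sufficient conditions.

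In this note we give a condition which is both necessary and sufficient for the 2-jet to force stability: the Hessian should be definite on the zero set of the quadratic momentum map of the slice. On this cone all velocities give the same Hessian. We then identify the momentum values at which such a test is valid, both for stability relative to $G$ and for stability relative to $K$. Finally we compare the condition with that of \cite{MRO11}. The two are equivalent if the isotropy group is Abelian or a subgroup of $\mathsf{O}(3)$, so in these cases we obtain a converse to the theorem of \cite{MRO11}. For $\SU(n)$ the new condition is strictly weaker, as an example at the end of the note shows.

Sufficiency is proved by the confinement argument of \cite{Mo97,LS98,PRW04}, and for compact groups it can be deduced directly from the stability of extremal relative equilibria \cite{Mo97}. The main contribution lies in the two converse statements. In the absence of symmetry, unstable elliptic equilibria were constructed by Douady \cite{Do88}, by Trujillo \cite{Tr} for arbitrary frequencies of opposite signs in two degrees of freedom, and in the analytic category by Fayad \cite{Fa23} and by Fayad, Paradela, Saprykina and Seara \cite{FPSS}. We borrow from \cite{Tr,Fa23} the idea of escaping along a sequence of resonances which accumulate at the equilibrium. To carry this out for an arbitrary isotropy group, and inside a singular level set of the momentum, we obtain the resonant terms from invariant theory.

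\paragraph{Setup and background}
Let a Lie group $G$ act properly on a symplectic manifold $(P,\omega)$, with momentum map $\JJ:P\to\fg^*$, and let $h$ be a smooth invariant Hamiltonian. Our conventions are $\d h=\omega(X_h,\cdot)$ and $\d\JJ_\xi=\omega(\xi_P,\cdot)$, where $\JJ_\xi=\langle\JJ,\xi\rangle$. We assume that $\JJ$ is equivariant for an affine action $g\cdot\sigma=\Coad_g\sigma+\theta(g)$ on $\fg^*$, which is automatic when $P$ is connected \cite{ORbook}. Orbits and isotropy groups in $\fg^*$ refer to this action, and $\eta\cdot\sigma$ denotes the infinitesimal action of $\eta\in\fg$.

Fix $p\in P$ and put $\mu=\JJ(p)$, $H=G_p$ and $K=G_\mu$. These groups have Lie algebras $\fh,\fk$ and identity components $H_0,K_0$. The group $H$ is compact, but $K$ need not be. The symplectic slice $N=\ker\d\JJ(p)/\fk\cdot p$ is a symplectic representation of $H$, with momentum map given by $\langle\JJ_N(v),\zeta\rangle=\half\omega_N(\zeta v,v)$. The \emph{zero-momentum cone} is
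\[\cC:=\JJ_N^{-1}(0)\subset N.\]
We call a quadratic form \emph{definite on} $\cC$ if it is positive at every point of $\cC\setminus\{0\}$ or negative at every such point. This is vacuously true if $\cC=\{0\}$.

Suppose $p$ is a relative equilibrium, that is, a critical point of $h_\xi=h-\JJ_\xi$ for some $\xi\in\fg$. Such elements $\xi$ are its velocities, and they form a coset of $\fh$ in $\fk$. Each gives a quadratic form $\d^2h_\xi|_N$ on the slice \cite{MRO11}. These forms differ by components of $\JJ_N$ (see (\ref{eq:hess}) below), so they have a common restriction to $\cC$, which we denote $\d^2h|_\cC$. We write $[h]$ for the set of smooth invariant functions on $P$ with the same 2-jet at $p$ as $h$. They all have $p$ as a relative equilibrium, with the same velocities and the same Hessians.

The point $p$ is \emph{stable relative to} a subgroup of $G$ if, for each neighbourhood $U$ of $p$ invariant under that subgroup, all forward trajectories starting close enough to $p$ remain in $U$.

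Choose $H$-invariant decompositions $\fk=\fh\oplus\fm$ and $\fg=\fk\oplus\fq$, and use them to regard $\fh^*$, $\fm^*$ and $\fk^*=\fh^*\oplus\fm^*$ as subspaces of $\fg^*$. A \emph{drift path} is a smooth path $(g(t),\nu(t))$, $0\le t\le T$, in $G\times\fk^*$ along which $g\cdot(\mu+\nu)$ is constant. This constant is its momentum. We say $\mu$ is \emph{separated} if for each $\eps>0$ there is a $\delta>0$ such that every drift path with $|\nu(0)|<\delta$ has $|\nu(t)|<\eps$ throughout. This is a local form of the Hausdorff condition on $\fg^*/G$ used in \cite{Mo97,PRW04}. By Lemma \ref{lem:drift} it holds if $\fg^*$ has a $K_0$-invariant inner product. It also holds if $\mu$ is regular, meaning that the orbits of all nearby points have the same dimension, and so it holds on an open dense subset of $\fg^*$ for every $G$.

\paragraph{Main results}
A form which is definite on $N$ is definite on $\cC$, so the implication (i)$\Rightarrow$(iv) below contains the stability theorems of \cite{MRO11,MRO15}. The converse says that no test based on the 2-jet can improve on (i).

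\begin{theorem}\label{thm:main}
Let $p$ be a relative equilibrium of a smooth invariant Hamiltonian $h$, for a proper Hamiltonian action of any Lie group $G$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\d^2h|_\cC$ is definite;
\item[\rm(ii)] for every $\tilde h\in[h]$, the point $p$ is stable relative to $G$ for the flow restricted to $\JJ^{-1}(\mu)$.
\end{itemize}
If $\mu$ is separated, they are also equivalent to
\begin{itemize}
\item[\rm(iii)] for every $\tilde h\in[h]$, the point $p$ is stable relative to $G$.
\end{itemize}
If $\fg^*$ has an inner product invariant under $\Coad(K_0)$, in particular if $K$ is compact, then all three are equivalent to
\begin{itemize}
\item[\rm(iv)] for every $\tilde h\in[h]$, the point $p$ is stable relative to $K$.
\end{itemize}
\end{theorem}

It is known from examples with particular groups that some hypothesis on $\mu$ is needed \cite{PRW04}. The next theorem shows that there is no group and no momentum value for which the hypotheses above can be relaxed.

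\begin{theorem}\label{thm:sharp}
Let $G$, $\theta$ and $\mu$ be as above.
\begin{itemize}
\item[\rm(a)] If $\mu$ is not separated, there is a free and proper Hamiltonian action of $G$ with cocycle $\theta$, and a smooth invariant Hamiltonian having a relative equilibrium of momentum $\mu$, whose Hessian is positive definite on the whole symplectic slice but which is not stable relative to $G$.
\item[\rm(b)] If $\fg^*$ has no inner product invariant under $\Coad(K_0)$, the same holds with the conclusion that the relative equilibrium is not stable relative to $K$.
\end{itemize}
\end{theorem}

For a free action any complement $\fq$ may be used in Theorem \ref{thm:main}, so the two theorems together show that being separated does not depend on $\fq$.

We prepare for the proofs by recalling the Marle--Guillemin--Sternberg normal form, in the version for proper actions and affine equivariance \cite[Chapter 7]{ORbook}. It identifies an invariant neighbourhood of $p$, equivariantly and symplectically, with an invariant neighbourhood of $[e,0,0]$ in $G\times_H(\fm^*\times N)$, in such a way that
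\begin{equation}\label{eq:J}
\JJ([g,\rho,v])=g\cdot(\mu+\nu),\qquad\text{where }\ \nu=\rho+\JJ_N(v)\in\fk^*.
\end{equation}
The symplectic form, pulled back to $G\times\fm^*\times N$ and evaluated on two vectors $(g\eta_j,\dot\rho_j,\dot v_j)$, is
\begin{equation}\label{eq:omega}
\langle\dot\nu_2,\eta_1\rangle-\langle\dot\nu_1,\eta_2\rangle+\langle\eta_2\cdot(\mu+\nu),\eta_1\rangle+\omega_N(\dot v_1,\dot v_2),
\end{equation}
where $\dot\nu_j=\dot\rho_j+\d\JJ_N(v)\dot v_j$. The third term is skew-symmetric because, by equivariance of $\JJ$,
\begin{equation}\label{eq:skew}
\langle\eta_2\cdot(\mu+\nu),\eta_1\rangle=\omega(\eta_1\cdot p,\eta_2\cdot p)+\langle\nu,[\eta_1,\eta_2]\rangle.
\end{equation}
Write $s=(\rho,v)$ and choose an $H$-invariant Euclidean norm $|s|$. The tubes $\{|s|<r\}$ form a basis of $G$-invariant neighbourhoods of $p$. By properness, the sets $\{|s|\le r\}$ are closed in $P$ for small $r$.

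Put $f(v)=h([e,0,v])-h(p)$. If the velocity $\xi$ has component $\zeta$ in $\fh$, then (\ref{eq:J}) gives $h_\xi([e,0,v])=h_\xi(p)+f(v)-\langle\JJ_N(v),\zeta\rangle$. Hence there is an $H$-invariant quadratic form $Q$ on $N$ with
\begin{equation}\label{eq:hess}
f=Q+O(|v|^3),\qquad \half\,\d^2h_\xi|_N=Q-\langle\JJ_N,\zeta\rangle.
\end{equation}
Every $\zeta\in\fh$ arises from some velocity, and condition (i) says that $Q$ is definite on $\cC$.

We also need coordinates on $G\times\fk^*$ near $K\times\{0\}$. By (\ref{eq:skew}) and a dimension count, $\fg\cdot\mu$ is the annihilator of $\fk$, so $\fg^*=\fq\cdot\mu\oplus\fk^*$. Therefore, for small $r_0$, the map
\[\Phi(\eta,\nu)=\exp(\eta)\cdot(\mu+\nu)-\mu,\qquad(\eta,\nu)\in\fq\times\fk^*,\]
is a diffeomorphism from the ball $|(\eta,\nu)|<r_0$ onto a neighbourhood of $0$ in $\fg^*$. As $K$ is closed, we may also assume that $(k,\eta,\nu)\mapsto(k\exp\eta,\nu)$ is an open embedding into $G\times\fk^*$ of the product of $K$ with this ball. For $r<r_0$ let $\Omega_r$ be the image of the subset $|(\eta,\nu)|<r$. It is a $K$-invariant open neighbourhood of $(e,0)$, and its boundary is given by $|(\eta,\nu)|=r$. For $g=k\exp\eta$ we have
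\begin{equation}\label{eq:Phi}
g\cdot(\mu+\nu)=\mu+\Coad_k\Phi(\eta,\nu).
\end{equation}

\begin{proofof}{Theorem \ref{thm:main}}
Clearly (iv)$\Rightarrow$(iii)$\Rightarrow$(ii). The rest of the argument has three stages. In the first we show that (i) implies each of the other statements, under the corresponding hypothesis on $\mu$. In the second we assume that (i) fails and construct an unstable system on $N$. In the third we transfer that system to $P$ and conclude that (ii) fails. The three lemmas used along the way are proved afterwards.

\medskip

(1) Assume (i). As this depends only on $[h]$, it is enough to prove stability for $h$ itself. By homogeneity, $|Q(v)|\ge c|v|^2$ on $\cC$ for some $c>0$. So for every small $r>0$ the function $f$ has no zero on $\cC\cap\{|v|=r\}$. Now $\nu=0$ exactly when $\rho=0$ and $v\in\cC$. By compactness there is therefore an $\eps\in(0,r)$ such that no point with $|s|=r$ satisfies both
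\begin{equation}\label{eq:barrier}
|h-h(p)|<\eps\qquad\text{and}\qquad|\nu|<\eps.
\end{equation}

Consider a trajectory starting close to $p$. As long as $|s|\le r$, it lifts to a smooth path $(g(t),s(t))$ starting close to $(e,0)$, and $(g(t),\nu(t))$ is a drift path by conservation of momentum. The first inequality in (\ref{eq:barrier}) persists by conservation of energy. The second persists if $\mu$ is separated, by definition. It also persists for arbitrary $\mu$ if the trajectory lies in $\JJ^{-1}(\mu)$, by Lemma \ref{lem:drift}(a). In either case the trajectory never reaches $|s|=r$, which proves (iii) and (ii).

If there is a $K_0$-invariant inner product, Lemma \ref{lem:drift}(b) shows that $\mu$ is separated and that the drift path stays in $\Omega_\eps$. The trajectory then stays in
\[K\cdot\{[\exp\eta,s]\ :\ |\eta|<r,\ |s|<r\}.\]
For small $r$ this set lies in any given $K$-invariant neighbourhood of $p$, which proves (iv).

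\medskip

(2) Assume that $Q$ is not definite on $\cC$. We construct a smooth $H$-invariant function $\tilde f=Q+O(|v|^3)$ near the origin of $N$, and points $u_n\to0$ in $\cC$, whose forward trajectories under $\tilde f$ all leave a fixed neighbourhood of the origin.

If the linear vector field $X_Q$ has an unbounded forward trajectory starting at some $u\in\cC$, we take $\tilde f=Q$ and $u_n=u/n$. Otherwise Lemma \ref{lem:unitary} makes $N$ a unitary representation of $H$, with Hermitian product $(\cdot\,,\cdot)$ linear in the first argument, such that
\begin{equation}\label{eq:unitary}
\omega_N(v,w)=\re(\ii v,w),\qquad\langle\JJ_N(v),\zeta\rangle=\half(\ii\zeta v,v),\qquad Q(v)=\half(Av,v),
\end{equation}
where $A$ is Hermitian and commutes with $H$. The Hamiltonian vector field of a function $F$ is then $-\ii\nabla F$.

By an \emph{invariant of weight} $\lambda\in\RR$ we mean a non-zero $H$-invariant holomorphic polynomial $\phi$ on $N$, homogeneous of some degree $\ell\ge1$, with $\phi(\e^{\tau A}v)=\e^{\lambda\tau}\phi(v)$ for all $\tau\in\CC$. Given such a $\phi$ and any $\eps>0$, set
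\begin{equation}\label{eq:R}
R=\eps\im\phi-\frac{\lambda}{2\ell}\,|v|^2.
\end{equation}
We claim that \emph{every forward trajectory of $Q+R$ which starts in the closed unit ball $D$, at a point where $\re\phi>0$, leaves $D$.} Indeed, the Cauchy--Riemann equations give $\nabla\im\phi=\ii\nabla\re\phi$, so
\[X_{Q+R}(v)=-\ii(A-\lambda/\ell)v+\eps\nabla\re\phi.\]
The first term annihilates $\phi$, because $\d\phi(v)Av=\lambda\phi(v)$ and $\d\phi(v)v=\ell\phi(v)$. The latter identity also gives $|\nabla\re\phi|\ge|\re\phi|$ on $D$. So in $D$ we have
\[\frac{\d}{\d t}\re\phi=\eps|\nabla\re\phi|^2\ge\eps(\re\phi)^2.\]
If the trajectory stayed in $D$ then $\re\phi$ would grow without bound, and the claim follows.

By Lemma \ref{lem:weights}, either there is an invariant of weight zero, or there are invariants $\phi_\pm$ with weights $\lambda_+>0>\lambda_-$. In the first case let $\phi$ be the cube of such an invariant, and choose $u\in\cC$ with $\phi(u)\ne0$ by Lemma \ref{lem:weights}(a). After multiplying $\phi$ by a constant we have $\phi(u)=1$. By the claim, $\tilde f=Q+\im\phi$ and $u_n=u/n$ are as required.

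In the second case let $\ell_\pm$ be the degrees of $\phi_\pm$. For positive integers $a,b$, the ratio of weight to degree of the invariant $\phi_+^a\phi_-^b$ is
\[\frac{a\lambda_++b\lambda_-}{a\ell_++b\ell_-}.\]
This is positive when $a/b$ is large, and tends to zero as $a/b\to-\lambda_-/\lambda_+$. Applying Lemma \ref{lem:weights}(a) to one such product of positive weight, we obtain a unit vector $u\in\cC$ with $Q(u)>0$ and $\phi_+(u)\phi_-(u)\ne0$. Normalize so that $\phi_\pm(u)=1$, and put
\[u_n=2^{-n}u,\qquad E_n=Q(u_n)=4^{-n}Q(u).\]
Every product $\phi_+^a\phi_-^b$ is then real and positive at every $u_n$.

Let $\chi$ be a smooth function supported in $(\frac12,2)$ and equal to $1$ on $[\frac34,\frac54]$. The invariant functions $\chi(Q/E_n)$ have disjoint supports, and each vanishes near the origin. By taking $\phi=\phi_+^a\phi_-^b$ with small ratio, and then taking $\eps$ small, we can make (\ref{eq:R}) as small as we like in any given $C^n$ norm on $D$. So for each $n\ge1$ there is a function $R_n$ of this form with
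\[\sup_D|R_n|\le E_n/10,\qquad\|\chi(Q/E_n)R_n\|_{C^n(D)}\le2^{-n}.\]
Define
\[\tilde f=Q+\sum_{n\ge1}\chi(Q/E_n)\,R_n.\]
The series converges uniformly on $D$ together with all its derivatives. Thus $\tilde f$ is smooth and invariant, and $\tilde f-Q$ vanishes to infinite order at $0$.

By the claim, the trajectory of $Q+R_n$ starting at $u_n$ reaches the unit sphere. Until it does so, conservation of $Q+R_n$ gives $|Q-E_n|\le E_n/5$. But $\tilde f=Q+R_n$ wherever $|Q-E_n|<E_n/4$, so this is also a trajectory of $\tilde f$, as required.

\medskip

(3) Take $r$ so small that $\tilde f$ and the normal form are defined for $|s|<4r$, and that the trajectories $v(t)$ of stage (2) reach $|s|=r$ for all large $n$. Let $\beta$ be a smooth function equal to $1$ on $[0,2r]$ and to $0$ on $[3r,\infty)$, and set
\[\tilde h([g,\rho,v])=h([g,\rho,v])+\beta(|s|)\bigl(\tilde f(v)-f(v)\bigr),\]
with $\tilde h=h$ outside the tube. Since $\tilde f-f=O(|v|^3)$, we have $\tilde h\in[h]$.

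At a point $(g,0,v)$ with $v\in\cC$ and $|s|\le r$, consider the vector $(g\eta,0,X_{\tilde f}(v))$, where $\eta=\eta(v)=\partial_\rho\tilde h(0,v)\in\fm$. We insert it as the first argument of (\ref{eq:omega}). Here $\nu=0$, and $\dot\nu_1=0$ by Noether's theorem on $N$. The third term vanishes because it is skew and $\eta\cdot\mu=0$. Since $\fh^*$ annihilates $\fm$, what remains is
\[\langle\dot\rho_2,\eta\rangle+\d\tilde f(v)\dot v_2,\]
which is $\d\tilde h$ applied to the second argument. Our vector therefore projects to $X_{\tilde h}$.

Each trajectory $v(t)$ lies in $\cC$, again by Noether's theorem. Solving $\dot g=g\,\eta(v(t))$ with $g(0)=e$, we obtain trajectories $[g(t),0,v(t)]$ of $\tilde h$. They start at the points $[e,0,u_n]\in\JJ^{-1}(\mu)$, which tend to $p$, and they reach $|s|=r$. Thus (ii) fails.
\end{proofof}

As a function of $s$, the difference $\tilde h-h$ has $C^2$ norm $O(r)$. So when (i) fails, instability is produced by an arbitrarily $C^2$-small change of $h$, supported in an arbitrarily thin tube.

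\begin{lemma}\label{lem:drift}
Let $0<r<r_0$.
\begin{itemize}
\item[\rm(a)] A drift path of momentum $\mu$ which starts in $\Omega_r$ stays in $\Omega_r$.
\item[\rm(b)] If $\fg^*$ has a $K_0$-invariant inner product, then every drift path starting close enough to $(e,0)$ stays in $\Omega_r$, and $\mu$ is separated.
\item[\rm(c)] If $\mu$ is regular, or if $\fg^*/G$ is Hausdorff at $G\cdot\mu$, then $\mu$ is separated.
\end{itemize}
\end{lemma}

\begin{proof}
On the sphere $|(\eta,\nu)|=r$ we have $|\Phi|\ge c$ for some $c>0$. By (\ref{eq:Phi}), no boundary point of $\Omega_r$ has momentum $\mu$, which gives (a).

For (b), measure $\Phi$ with the invariant norm. A path starting close to $(e,0)$ has momentum at distance less than $c$ from $\mu$, and by continuity its coordinate $k$ lies in $K_0$ up to the first exit from $\Omega_r$. At such an exit (\ref{eq:Phi}) would put the momentum at distance at least $c$ from $\mu$, so there is none. Any drift path can be left translated to have $g(0)=e$, so $\mu$ is separated.

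For (c), note that $\fg^*=\fq\cdot(\mu+\nu)\oplus\fk^*$ for small $\nu$. If the orbit of $\mu+\nu$ has dimension $\dim\fq$, it follows that $\fg\cdot(\mu+\nu)\cap\fk^*=0$. Now drift paths satisfy
\begin{equation}\label{eq:drift}
\dot\nu=-(g^{-1}\dot g)\cdot(\mu+\nu),
\end{equation}
so if $\mu$ is regular then $\dot\nu=0$ whenever $\nu$ is small. For any $\mu$, the same transversality shows that the points $\mu+\nu\in G\cdot\mu$ with $\nu$ small form a discrete, hence countable, subset of $G/K$. If $\mu$ is not separated, then for each small $\eps$ there are drift paths with $\nu(0)\to0$ which end on the sphere $|\nu|=\eps$. If $\nu$ is a limit of their end points, the orbits of $\mu$ and $\mu+\nu$ have no disjoint invariant neighbourhoods. These orbits are distinct for all but countably many $\eps$, so $\fg^*/G$ is not Hausdorff at $G\cdot\mu$.
\end{proof}

\begin{lemma}\label{lem:unitary}
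Suppose all forward trajectories of $X_Q$ in $\cC$ are bounded, as is the case if $Q$ is definite on $\cC$. Then $N$ has an $H$-invariant complex structure and Hermitian product for which {\rm(\ref{eq:unitary})} holds, with $A$ Hermitian and commuting with $H$.
\end{lemma}

\begin{proof}
We use the standard fact that a compact group of linear symplectic maps commutes with some complex structure compatible with the symplectic form. Let $j$ be such a structure for $H$. It is symplectic and commutes with $H$, so it preserves $\JJ_N$. The real span $N_1$ of $\cC$ is therefore $j$-invariant, and hence symplectic. Let $N_2$ be its symplectic complement.

The linear flow of $Q$ preserves $\JJ_N$, and so preserves $N_1$ and $N_2$. It is bounded in forward time on $N_1$ by hypothesis and linearity. It is bounded on $N_2$ because $N_2\cap\cC=\{0\}$, so that $|\JJ_N(v)|\ge c|v|^2$ there for some $c>0$. Since the flow has determinant $1$, it is bounded in backward time as well. It commutes with $H$, so the two together generate a group with compact closure. A compatible complex structure for this group gives a Hermitian product satisfying the first two identities in (\ref{eq:unitary}). The flow is unitary, so $X_Q=-\ii A$ with $A$ as stated.
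\end{proof}

In this situation the $H$-invariant holomorphic polynomials form a finitely generated algebra, by Hilbert's theorem. The compact Abelian group obtained by closing the flow of $Q$ acts on each homogeneous component, so we can choose generators $\phi_1,\dots,\phi_m$ which are invariants of weights $\lambda_1,\dots,\lambda_m$. The next lemma reduces condition (i) to checking the signs of these numbers. It is in essence a case of Mumford's description of the momentum polytope \cite[Appendix]{Ne84}, and we give a direct proof by the method of Kempf and Ness \cite{KN79}.

We need one classical fact \cite{MFK}. Let $H^\CC=H\exp(\ii\fh)$ be the complexification of the image of $H$ in $\mathsf{GL}(N)$, which has the same invariant polynomials as $H$. If all homogeneous invariant polynomials of positive degree vanish at $u$, then $0$ lies in the closure of $H^\CC u$ in the usual topology.

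\begin{lemma}\label{lem:weights}
Assume {\rm(\ref{eq:unitary})}.
\begin{itemize}
\item[\rm(a)] If $\phi$ is an invariant of weight $\lambda$ and degree $\ell$, there is a unit vector $u\in\cC$ with $\phi(u)\ne0$ and $Q(u)=\lambda/2\ell$.
\item[\rm(b)] $Q$ is positive on $\cC\setminus\{0\}$ if and only if all the $\lambda_j$ are positive, and likewise with negative in place of positive.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $u$ maximize $|\phi|$ on the unit sphere. It is a critical point of $\log|\phi(v)|-\ell\log|v|$. Differentiating in the directions $w$ and $\ii w$ gives
\[\d\phi(u)w=\ell\,\phi(u)\,(w,u)\qquad\text{for all }w\in N.\]
Taking $w=\zeta u$ with $\zeta\in\fh$ shows that $u\in\cC$, and taking $w=Au$ shows that $(Au,u)=\lambda/\ell$.

(b) The negative case follows from the positive one on replacing $Q$ by $-Q$, and necessity follows from (a). Suppose then that all the $\lambda_j$ are positive, but that $Q(v)\le0$ for some non-zero $v\in\cC$. For $t\ge0$ and $\zeta\in\fh$, the Hermitian operator $L=\ii\zeta-tA$ has $(Lv,v)\ge0$. Since $\e^{2x}\ge1+2x$ for real $x$,
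\[|\e^{\ii\zeta}\e^{-tA}v|^2=(\e^{2L}v,v)\ge|v|^2.\]
Let $w_t$ be a point of least norm in the closure of $H^\CC\e^{-tA}v$. Then $|gw_t|\ge|w_t|\ge|v|$ for all $g\in H^\CC$, while $\phi_j(w_t)=\e^{-\lambda_jt}\phi_j(v)\to0$ as $t\to\infty$. Any limit point $u$ of $w_t/|w_t|$ therefore satisfies $\phi_j(u)=0$ for all $j$, and $|gu|\ge1$ for all $g\in H^\CC$. This contradicts the fact quoted above.
\end{proof}

\begin{proofof}{Theorem \ref{thm:sharp}}
We first show that any sequence of drift paths with $\nu$ small can be followed by trajectories of a single Hamiltonian with definite Hessian. We then choose suitable paths for (a) and for (b).

\medskip

(1) The first three terms of (\ref{eq:omega}) define an invariant 2-form $\omega_0$ on $G\times\fk^*$. By (\ref{eq:skew}) it is the sum of $-\d\langle\nu,g^{-1}\d g\rangle$ and the pull-back of $\omega$ by $g\mapsto g\cdot p$. So it is closed, and has momentum map $g\cdot(\mu+\nu)$. At $\nu=0$ the form (\ref{eq:skew}) has kernel $\fk$, which is paired with $\fk^*$. Hence $\omega_0$ is symplectic on $G\times B$ for some open ball $B$ about $0$ in $\fk^*$. Let
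\[P'=G\times B\times\CC^2,\qquad p'=(e,0,0),\]
with $G$ acting on the first factor. The action is free and proper, and $p'$ has momentum $\mu$ and symplectic slice $\CC^2$. We write $z_j=\sqrt{2I_j}\,\e^{-\ii\vartheta_j}$, so that the form on $\CC^2$ is $\sum\d\vartheta_j\wedge\d I_j$.

Let $\gamma_n=(g_n,\nu_n)$ be drift paths in $G\times B$, parametrized by $\tau\in[0,1]$, and put $\xi_n=g_n^{-1}\dot g_n$. Extend $\nu_n$ and $\xi_n$ to smooth $2\pi$-periodic functions and define
\[F_n(\nu,\tau)=\langle\nu-\nu_n(\tau),\xi_n(\tau)\rangle.\]
For $\tau\in[0,1]$, equation (\ref{eq:drift}) and the skew-symmetry of (\ref{eq:skew}) give
\[\omega_0\bigl(\dot\gamma_n,(g_n\eta_2,\dot\nu_2)\bigr)=\langle\dot\nu_2,\xi_n\rangle,\qquad\langle\dot\nu_n,\xi_n\rangle=0.\]
The first identity says that $\gamma_n$ is a trajectory of the time-dependent Hamiltonian $F_n$. The second says that $\partial_\tau F_n=0$ along it.

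With $\chi$ as before, define the invariant function
\[h'=I_1+I_2+\sum_{n\ge1}\eps_n\,\chi(4^nI_1)\,\chi(4^nI_2)\bigl(I_1+F_n(\nu,\vartheta_1-\vartheta_2)\bigr),\]
where $\eps_n>0$ is so small that the $n$th term has $C^n$ norm at most $2^{-n}$ on $B\times\CC^2$. The sum is smooth and vanishes to infinite order along $z=0$. So $p'$ is an equilibrium, and its Hessian is positive definite on the slice. Near the set $I_1=I_2=4^{-n}$, and with $\tau=\vartheta_1-\vartheta_2$, Hamilton's equations are
\[\dot\vartheta_1=1+\eps_n,\qquad\dot\vartheta_2=1,\qquad\dot I_2=-\dot I_1=\eps_n\partial_\tau F_n,\qquad(\dot g,\dot\nu)=\eps_nX_{F_n(\cdot,\tau)}.\]
They therefore have the solution
\[I_1=I_2=4^{-n},\quad\vartheta_1=(1+\eps_n)t,\quad\vartheta_2=t,\quad(g,\nu)=\gamma_n(\eps_nt),\qquad0\le t\le1/\eps_n.\]
If $\gamma_n(0)\to(e,0)$, the initial points of these solutions tend to $p'$.

\medskip

(2) If $\mu$ is not separated, there are $\eps>0$ and drift paths with $\nu_n(0)\to0$ which reach $|\nu|=\eps$. Decreasing $\eps$ and stopping the paths when they first do so, we may assume that they lie in $G\times B$. After left translation we may assume $g_n(0)=e$. The solutions of stage (1) then leave the $G$-invariant neighbourhood $\{|\nu|<\eps\}$ of $p'$, which proves (a).

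\medskip

(3) Under the hypothesis of (b), the group $\Coad(K_0)$ is unbounded, for otherwise we could average an inner product over its closure. So it has an unbounded orbit, through $\sigma\in\fg^*$ say. Choose $r<r_0$ with $\Omega_r\subset G\times B$. Next choose $c>0$ such that the image under $\Phi$ of the open $r$-ball contains the closed $c$-ball, and then $r'\in(0,r)$ such that $|\Phi|<c$ on the $r'$-ball.

For large $n$ there is a smooth path $k_n(\tau)$ in $K_0$, with $k_n(0)=e$, such that $\sigma_n(\tau)=\Coad_{k_n(\tau)}^{-1}\sigma/n$ has norm at most $c$, with equality at $\tau=1$. Put $(\eta_n,\nu_n)=\Phi^{-1}(\sigma_n)$. By (\ref{eq:Phi}), $\gamma_n=(k_n\exp\eta_n,\nu_n)$ is a drift path in $\Omega_r$ of momentum $\mu+\sigma/n$. Moreover $\gamma_n(0)\to(e,0)$ and $\gamma_n(1)\notin\Omega_{r'}$. The solutions of stage (1) thus leave the $K$-invariant neighbourhood $\Omega_{r'}\times\CC^2$ of $p'$, which proves (b).
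\end{proofof}

\paragraph{Comparison and examples}
It remains to see when condition (i) can be detected by a single velocity. Let $H'=[H_0,H_0]$, and consider the following property:
\begin{itemize}
\item[$(*)$] every irreducible unitary representation of $H'$ has a non-zero vector of zero momentum.
\end{itemize}
This holds if $H_0$ is a torus. It also holds if $H'=\SO(3)$, since every irreducible representation is then the complexification of a real one, and real vectors have zero momentum. So it holds for all compact groups of Euclidean motions of the plane or of space. It fails for $\SU(n)$, $n\ge2$, because of the representation $\CC^n$. When $H$ is a circle, part (a) below is a case of Finsler's lemma on pairs of quadratic forms.

\begin{proposition}\label{prop:compare}
{\rm(a)} If $(*)$ holds, then $\d^2h|_\cC$ is definite if and only if $\d^2h_\xi|_N$ is definite for some velocity $\xi$.

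{\rm(b)} If $H$ is a compact connected group for which $(*)$ fails, there is a symplectic representation of $H$ with an invariant quadratic Hamiltonian such that, at the origin, $\d^2h|_\cC$ is definite but no $\d^2h_\xi|_N$ is definite.
\end{proposition}

\begin{proof}
(a) One direction is clear. For the other we may suppose $Q>0$ on $\cC\setminus\{0\}$, so that Lemma \ref{lem:unitary} applies. Write $N$ as an orthogonal sum of $H_0$-irreducible complex subspaces $V_j$, on each of which $A$ is a scalar $a_j$. Let $\fz$ be the centre of $\fh$. For $\zeta\in\fz$, the operator $\ii\zeta$ acts on $V_j$ as a real scalar $b_j(\zeta)$. Thus $V_j$ is irreducible under $H'$, and by $(*)$ it contains a unit vector $u_j$ of zero $H'$-momentum.

If $t_j\ge0$ and $\sum t_j=1$, the unit vector $v=\sum\sqrt{t_j}\,u_j$ also has zero $H'$-momentum, and
\[2\JJ_N(v)|_\fz=\sum t_jb_j,\qquad2Q(v)=\sum t_ja_j.\]
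So the convex hull of the points $(b_j,a_j)\in\fz^*\times\RR$ is disjoint from the ray $\{0\}\times(-\infty,0]$. Strict separation gives $\zeta\in\fz$ and $\alpha\ge0$ with $\alpha a_j-b_j(\zeta)>0$ for all $j$. Increasing $\alpha$ slightly and rescaling, we may take $\alpha=1$. Then $Q-\langle\JJ_N,\zeta\rangle$ is positive definite, and we conclude by (\ref{eq:hess}).

(b) Let $V$ be a representation violating $(*)$. We have $H=ZH'$, where $Z$ is the identity component of the centre. The finite group $Z\cap H'$ acts on $V$ by a character, and extending this character to the torus $Z$ makes $V$ a representation of $H$. On $V\oplus\det V\oplus(\det V)^*$ take
\[h=\half\bigl(-|v|^2+|w_+|^2+|w_-|^2\bigr).\]
As $H'$ acts trivially on the last two summands, $v=0$ on $\cC$, so $h$ is positive on $\cC\setminus\{0\}$. Given $\xi\in\fh$, put $t=\tr_V(\ii\xi)$. The Hermitian operator of $\d^2h_\xi$ is $1-t$ and $1+t$ on the last two summands, so if it is definite then it is positive and $|t|<1$. But then its trace on $V$ is $-\dim_\CC V-t<0$, a contradiction.
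\end{proof}

\begin{example}
Let $\SU(n)$, $n\ge2$, act by left multiplication on the space of complex $n\times n$ matrices $Z$, with columns $z_1,\dots,z_n$. Consider an invariant Hamiltonian
\[h=\half\sum_j a_j|z_j|^2+O(|Z|^3).\]
The momentum map is $\JJ_\xi(Z)=\half\tr(\ii\xi ZZ^*)$, so at the origin $\cC$ consists of the multiples of unitary matrices. All columns of such a matrix have the same length, so $Q=\frac1{2n}\bigl(\sum a_j\bigr)|Z|^2$ on $\cC$. By Theorem \ref{thm:main}, the origin is stable for every choice of higher order terms if and only if
\[a_1+\dots+a_n\ne0.\]
This sum is the weight of the invariant $\det Z$, and when it vanishes $Q+\im\bigl((\det Z)^2\bigr)$ is unstable. On the other hand, the operator of $\d^2h_\xi$ on the $j$th column is $a_j-\ii\xi$, which has trace $na_j$. So the criteria of \cite{LS98,OR99,MRO11,MRO15} apply only if the $a_j$ are all positive or all negative.
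\end{example}

\begin{example}
Let $G=\SE(3)$ with $\theta=0$, and let $\mu$ have non-zero linear momentum. Then $\mu$ is regular, and $H$ satisfies $(*)$. By Theorem \ref{thm:main} and Proposition \ref{prop:compare}, the 2-jet forces stability relative to $G$ if and only if $\d^2h_\xi|_N$ is definite for some velocity $\xi$. However, $K_0$ contains the translations along the linear momentum, whose coadjoint action is unbounded. By Theorem \ref{thm:sharp}(b), definiteness does not in general give stability relative to $K$.
\end{example}

Two questions are not settled here. Our unstable Hamiltonians are smooth but in general not analytic, so we make no claim about the analytic category. Also, when $\mu$ is not separated the 2-jet of a particular system may still force stability, through derivatives transverse to the slice. Sufficient conditions of that kind are given for free actions in \cite{PRW04}, and we do not characterize such 2-jets.

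\end{document}
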